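\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Class groups of random function fields at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
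We prove function field cases of the Cohen--Lenstra--Martinet heuristics in
which the set of primes is infinite. For totally real extensions of $\F_q(t)$ of
fixed degree $n$ and genus $g$ with $2\le g<n$, we determine the distribution of
the entire prime-to-$q(q-1)$ part of the class group as $q\to\infty$. We do the
same for real quadratic fields of genus $2$. In large characteristic, we find
the proportion of fields of class number one when $n>2g$, and we show that the
average class number tends to $\zeta(n-1)$ when $n>2g+2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\noindent
Some of the best known predictions of the Cohen--Lenstra--Martinet heuristics
\cite{CL,CM} involve all prime numbers at once. For example, about $75.446\%$ of
real quadratic fields should have a class group with trivial odd part. Bartel
and Lenstra \cite{BL} showed that the heuristics can fail when the set $S$ of
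primes under consideration is infinite. They restricted their corrected
conjecture to finite $S$, and singled out the infinite case as an important open
problem; see also \cite{BJL} and \cite[\S4]{El}. In this paper we prove versions
of the heuristics with $S$ infinite for families of function fields of
every genus $g\geq2$, in the limit of a large constant field.

Fix integers $g\geq2$ and $n\geq2$, and put $u=n-1$. Let $q$ be a power of a
prime number $p$. An extension $F/\F_q(t)$ of degree $n$ is \emph{totally real}
if the place $t=\infty$ splits completely in $F$. The integral closure of
$\F_q[t]$ in $F$ then has unit rank $u$, and we write $\Cl_F$ for its class
group. If $S$ is a set of prime numbers and $A$ is a finite abelian group, then
$A_S$ denotes the product of the Sylow $\ell$-subgroups of $A$ for $\ell\in S$.
Throughout, $F$ is drawn from the finitely many isomorphism classes of totally
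real extensions of degree $n$ and genus $g$, with probability proportional to
$1/\#\Aut(F/\F_q(t))$.

Since the genus is fixed, the rank of $\Cl_F$ is bounded, so one has to use the
finite rank form of the heuristics, which goes back to Friedman and Washington
\cite{FW}. For a prime number $\ell\neq p$, let $\gamma$ be a Haar random
symplectic similitude of $L=\Z_\ell^{2g}$ with multiplier $q$, let
$y_1,\dots,y_u$ be Haar random elements of $L$, all independent, and put
\begin{equation}\label{eq:model}
X_\ell=L\big/\big((\gamma-1)L+\Z_\ell y_1+\dots+\Z_\ell y_u\big).
\end{equation}
For a set $S$ of prime numbers with $p\notin S$, let
$X_S=\bigoplus_{\ell\in S}X_\ell$, with independent summands. We will see in
Section \ref{sec:model} that $X_S$ is almost surely finite, and that for
$\ell\nmid q(q-1)$ and every finite abelian $\ell$-group $A$ one has
\begin{equation}\label{eq:law}
\bP(X_\ell\cong A)=\frac1{(\#A)^u\cdot\#\Aut A}\;
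\sum_{j=0}^g\frac{(-1)^j\,\theta_j(A)\,\ell^{-ju}}{(\ell-1)\cdots(\ell^j-1)},
\end{equation}
where $0\le\theta_j(A)\le1$, and $\theta_j(A)=1$ for $j\le g-\rk A$. As
$g\to\infty$ the sum tends to $\prod_{i>u}(1-\ell^{-i})$, so that
\eqref{eq:law} becomes the Cohen--Lenstra--Martinet probability for unit rank
$u$. Our main result, which is proved in Section \ref{sec:groups}, is as follows.

\begin{theorem}\label{thm:main}
For each $q$, let $S=S(q)$ be a set of prime numbers, finite or infinite, with
$p\notin S$. Assume one of the following:
\begin{enumerate}[leftmargin=*,label={\upshape(\roman*)}]
\item $n>2g$;
\item $n>g$, and no element of $S$ divides $q-1$;
\item $n=g=2$, and no element of $S$ divides $q-1$.
\end{enumerate}
Then one has
$$
\lim_{q\to\infty}\;\sum_A\big|\bP((\Cl_F)_S\cong A)-\bP(X_S\cong A)\big|=0,
$$
where $A$ runs over the isomorphism classes of finite abelian groups.
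\end{theorem}\noindent
In the terminology of \cite{BL}, every bounded function is ``reasonable'' in
these families. Case (iii) gives a counterpart of the figure of $75.446\%$.

\begin{corollary}\label{cor:quadratic}
Let $n=g=2$. As $q\to\infty$, the probability that every prime divisor of
$\#\Cl_F$ divides $q(q-1)$ is
$$
\prod_{\ell\nmid q(q-1)}\Big(1-\frac1{\ell(\ell-1)}
+\frac1{\ell^2(\ell-1)(\ell^2-1)}\Big)+o(1).
$$
For $q=2^k$ with $k$ prime, this tends to the product over all odd $\ell$,
which is approximately $0.75454$.
\end{corollary}\noindent
In case (i) no prime needs to be left out, and we can answer the analogue of
Gauss's class number one problem in quantitative form. If $\ell\mid q-1$, let
$N_j(\ell)$ be the number of alternating $j\times j$ matrices over $\F_\ell$ of
rank at least $2(j-g)$. If $\ell\nmid q-1$, put $N_j(\ell)=1$ for $j\le g$ and
$N_j(\ell)=0$ for $j>g$.

\begin{theorem}\label{thm:one}
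Let $n>2g$. As $p\to\infty$, with $q$ any power of $p$, the probability that $F$
has class number one is
$$
\prod_{\ell\neq p}\;\sum_{j=0}^{2g}
\frac{(-1)^jN_j(\ell)\,\ell^{-ju}}{(\ell-1)\cdots(\ell^j-1)}+o(1),
$$
and the product is at least $1-2^{2-n}$.
\end{theorem}\noindent
For slightly larger $n$ we can also average the class number itself. The answer
is exactly the value given by the Cohen--Lenstra--Martinet probabilities, with
no correction for the genus or for roots of unity.

\begin{theorem}\label{thm:mean}
Let $n>2g+2$. As $p\to\infty$, with $q$ any power of $p$, the expected value of
$\#\Cl_F$ tends to $\zeta(n-1)$.
\end{theorem}\noindent
The last three results are proved in Section \ref{sec:numbers}.

Let us compare these statements with earlier work. For \emph{finite} $S$, the
limit $q\to\infty$ is governed by monodromy. This method is due to J.-K.~Yu and
Achter \cite{Ac}, and was carried out for real quadratic fields by Wood
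\cite{Wo} and for general Galois groups by Liu, Wood, and Zureick-Brown
\cite{LWZB}. The theorems of Ellenberg, Venkatesh, and Westerland \cite{EVW} and
of Landesman and Levy \cite{LL} allow $q$ to be fixed, but they too concern
finitely many primes. Such results do not imply that even one field has class
number one: the class group might always contain a subgroup of large prime
order, and no fixed moment would detect it; cf.\ \cite[Example 6.14]{WW}. In our
families, primes as large as about $q^g$ have to be excluded, far beyond the
range of the Chebotarev density theorem.

Statistics involving all primes are known in genus $1$, where class numbers of
imaginary quadratic orders are available \cite{Vl,DKS}, and for cokernels of
random integer matrices \cite{NW}. For Jacobians of genus $2$ they were
conjectured in \cite{CFHS}. The existence of function fields of class number
one is studied in \cite{LV}. We know of no published determination of the
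distribution of $(\Cl_F)_S$ for a cofinite set $S$ in genus at least $2$.

The proof rests on writing $\Cl_F$ as the quotient of $J(\F_q)$, where $J$ is
the Jacobian, by $u$ classes supported at infinity. The group $J(\F_q)$ plays
the role that the Arakelov class group plays in \cite{BL}. We first fix the
curve and let only the places at infinity vary. This involves only abelian
characters, for which Weil's bound does not depend on the order of the
character. It disposes of all large primes $\ell$ at which $J(\F_q)$ has rank at
most $u$. In cases (i) and (ii) there are no others. In case (iii) we show that
the others are rare, by attaching to every abelian surface with
$(\Z/\ell\Z)^2\subset J(\F_q)$ at least $\ell-1$ isogenous surfaces, from each
of which it can be recovered.

We stress the limits of these results. They say nothing about number fields or
about fixed $q$, and they do not allow the genus to grow while the degree stays
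fixed. Question \ref{qn:rank} records the obstacle in the last direction.

Implied constants depend only on $g$ and $n$ unless a subscript indicates
otherwise, and $q$ is always large in terms of $g$ and $n$. The letter $\ell$
denotes a prime number, and $\rk_\ell A=\dim_{\F_\ell}A/\ell A$. The
\emph{distance} between two probability measures is their total variation
distance.

\section{The heuristics in genus $g$}\label{sec:model}\noindent
In this section we compute the distribution of the module \eqref{eq:model}. The
arguments are of a standard kind; for a general form of the inversion step see
\cite{SW}. Fix $\ell\neq p$, and write $\Sur$ for the set of surjective
homomorphisms.

\begin{lemma}\label{lem:moments}
Let $B$ be a finite abelian $\ell$-group. Then
$(\#B)^u\cdot\bE(\#\Sur(X_\ell,B))$ is equal to:
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item $1$, if $B$ is cyclic;
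\item $1$ or $0$ according as $\rk B\le g$ or $\rk B>g$, if $\ell\nmid q-1$;
\item $N_j(\ell)$, if $B=\F_\ell^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A surjection $f\colon L\to B$ factors through $X_\ell$ if and only if
$f\gamma=f$ and all $f(y_i)$ vanish. The second condition has probability
$(\#B)^{-u}$. The similitudes of multiplier $q$ form a coset of $\Sp(L)$. If this
coset preserves the $\Sp(L)$-orbit $O$ of $f$, then the first condition has
probability $1/\#O$, and otherwise it never holds. We must therefore count the
orbits in $\Sur(L,B)$ that the coset preserves. Part (a) follows, since $\Sp(L)$
is transitive on primitive vectors.

Suppose that $\ell\nmid q-1$. Write $B=\bigoplus_{i=1}^r\Z/\ell^{a_i}\Z$ with
$a_1\geq\dots\geq a_r\geq1$, and lift the components of $f$ to elements
$f_1,\dots,f_r$ of the dual symplectic lattice $L^*$. They are linearly
independent modulo $\ell$. If $f\gamma=f$ for some $\gamma$ of multiplier $q$,
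then, because $q-1$ is a unit, we have
\begin{equation}\label{eq:isotropic}
\langle f_i,f_j\rangle\equiv0\pmod{\ell^{a_j}}\quad\text{for all }i<j.
\end{equation}
Assume \eqref{eq:isotropic}. Pairing with $f_1,\dots,f_{j-1}$ maps $L^*$ onto
$\Z_\ell^{j-1}$, so for $j=2,\dots,r$ in turn we may change $f_j$ by an element
of $\ell^{a_j}L^*$ to make all the pairings zero. The $f_i$ are then part of the
first half of a symplectic basis. Hence the surjections satisfying
\eqref{eq:isotropic} form a single orbit if $r\le g$, and there are none if
$r>g$. The condition is preserved by all similitudes, so (b) follows, as does
(c) for $\ell\nmid q-1$.

Finally suppose that $\ell\mid q-1$ and $B=\F_\ell^j$. Modulo $\ell$ the coset is
$\Sp_{2g}(\F_\ell)$, so it preserves every orbit. By Witt's theorem, orbits of
linearly independent $j$-tuples are classified by their Gram matrices, and an
alternating matrix of rank $2s$ occurs if and only if $j-s\le g$.
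\end{proof}\noindent
Part (a) implies that for all $k\geq1$ we have
\begin{equation}\label{eq:tail}
\bP(X_\ell\text{ surjects onto }\Z/\ell^k\Z)\le
\frac{\ell^{-ku}}{\ell^{k-1}(\ell-1)}.
\end{equation}
Letting $k\to\infty$ shows that $X_\ell$ is almost surely finite. Taking $k=1$
and applying the Borel--Cantelli lemma shows the same for $X_S$.

\begin{proposition}\label{prop:law}
For every $\ell\neq p$ one has
$$
\bP(X_\ell=0)=\sum_{j=0}^{2g}
\frac{(-1)^jN_j(\ell)\,\ell^{-ju}}{(\ell-1)\cdots(\ell^j-1)}.
$$
If $\ell\nmid q-1$, then \eqref{eq:law} holds, with $\theta_j(A)$ equal to the
proportion of $e\in\Ext(A,\F_\ell^j)$ whose middle term $B_e$ has rank at most
$g$.
\end{proposition}
\begin{proof}
Put $c_j=(-1)^j/((\ell-1)\cdots(\ell^j-1))$. For a finitely generated
$\Z_\ell$-module $Y$, M\"obius inversion on the subspaces of $Y/\ell Y$ shows
that $\sum_jc_j\#\Sur(Y,\F_\ell^j)$ is $1$ if $Y=0$, and is $0$ otherwise. Apply
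this to the kernel of each $f\in\Sur(X_\ell,A)$. It follows that the number of
isomorphisms $X_\ell\to A$ is $\sum_jc_jn_j$, where $n_j$ counts pairs $(f,h)$
with $h\in\Sur(\ker f,\F_\ell^j)$. A surjection $X_\ell\to B_e$ is the same
thing as such a pair together with an isomorphism of extensions
$X_\ell/\ker h\to B_e$. Therefore
$$
n_j=\frac1{\#\Hom(A,\F_\ell^j)}\sum_{e\in\Ext(A,\F_\ell^j)}\#\Sur(X_\ell,B_e).
$$
The groups $\Hom(A,\F_\ell^j)$ and $\Ext(A,\F_\ell^j)$ have the same order, so
both assertions follow on taking expected values and using Lemma
\ref{lem:moments}.
\end{proof}\noindent
Since $j\le\rk B_e\le j+\rk A$, we have $\theta_j(A)=1$ for $j\le g-\rk A$ and
$\theta_j(A)=0$ for $j>g$.

\section{Jacobians of random curves}\label{sec:curves}\noindent
This section collects the consequences of monodromy that we need. Let $\nu$ be
the probability measure on isomorphism classes of smooth projective
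geometrically connected curves $C/\F_q$ of genus $g$ that is proportional to
$1/\#\Aut C$. We write $J$ for the Jacobian of $C$, $\varphi$ for its Frobenius
endomorphism, and $h=\#J(\F_q)$. By Weil's theorem we have
$\#C(\F_q)=q+O(q^{1/2})$ and $h\ll q^g$. In particular, $h$ has $O(\log q)$ prime
divisors. For $m$ coprime to $p$ there is an isomorphism
\begin{equation}\label{eq:coker}
J(\F_q)/mJ(\F_q)\cong J[m]/(\varphi-1)J[m].
\end{equation}

Let $H$ be the scheme of tricanonically embedded smooth curves of genus $g$, and
let $\cJ\to H$ be the universal Jacobian. Deligne and Mumford \cite[\S\S1, 5]{DM}
proved that $H$ is smooth and of finite type over $\Z$ with geometrically
irreducible fibres, of dimension $d$ say, and that on every fibre of
characteristic not dividing $m$ the geometric monodromy group of $\cJ[m]$ is
$\Sp_{2g}(\Z/m\Z)$. The orbits of $\PGL_{5g-5}(\F_q)$ on $H(\F_q)$ are the
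isomorphism classes of curves, and the stabilisers are their automorphism
groups. Hence the uniform measure on $H(\F_q)$ induces $\nu$. The Lang--Weil
estimate gives $\#H(\F_q)\sim q^d$, and therefore
$\sum_C1/\#\Aut C\sim q^{3g-3}$. The uniform Chebotarev density theorem
\cite[Theorem 9.7.13]{KS}, applied over $\Z[1/m]$, gives the following.

\begin{proposition}\label{prop:cheb}
Let $m$ be coprime to $p$. The distribution under $\nu$ of the conjugacy class
of $\varphi$ on $J[m]$ is at distance $O_m(q^{-1/2})$ from that of a uniformly
random symplectic similitude of $(\Z/m\Z)^{2g}$ with multiplier $q$.
\end{proposition}

\begin{corollary}\label{cor:separable}
As $q\to\infty$, the probability that the characteristic polynomial of $\varphi$
has a repeated root tends to $0$.
\end{corollary}
\begin{proof}
Let $\ell\neq p$. The similitudes of multiplier $q$ form a translate of the
geometrically irreducible variety $\Sp_{2g}$ over $\F_\ell$. On it, the
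discriminant of the characteristic polynomial is a polynomial function of
bounded degree, and diagonal matrices over $\bar\F_\ell$ show that it is
non-zero. It therefore vanishes at a proportion $O(1/\ell)$ of the rational
points. So the probability in question is $O(1/\ell)+O_\ell(q^{-1/2})$. Now fix
two large primes, and take for $\ell$ one of them that differs from $p$.
\end{proof}\noindent
We also need one estimate that is uniform in $\ell$, but only in a very short
range.

\begin{proposition}\label{prop:medium}
For every $M\geq2$ one has
$$
\bE_\nu\Big(\sum_{\ell\mid h,\ \ell>M,\ \ell\neq p}\frac1\ell\Big)
\ll\frac1M+\frac1{\log q}.
$$
\end{proposition}
\begin{proof}
The primes $\ell>(\log q)^2$ contribute $O(1/\log q)$ for every curve. It
therefore suffices to prove that $\nu(\ell\mid h)\ll1/\ell$ for
$\ell\le(\log q)^2$ with $\ell\neq p$.

Let $Y$ be the complement of the zero section in $\cJ[\ell]\otimes\F_q$. It is
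geometrically irreducible of dimension $d$, since $\Sp_{2g}(\F_\ell)$ is
transitive on non-zero vectors. Let $\sigma$ be the sum of its compactly
supported Betti numbers. By the trace formula and Deligne's bound on weights
\cite{De}, we have $\#Y(\F_q)\le q^d+\sigma q^{d-1/2}$. We will bound $\sigma$ by
Katz's theorem \cite{Ka}: for a closed subscheme of $N$-dimensional affine space
defined by $r$ equations of degree at most $\delta$, this sum is at most
$6\cdot2^r(r\delta+3)^{N+1}$.

By noetherian induction, fix a stratification of $\cJ$ by finitely many affine
schemes of finite type over $\Z$, with the zero section a union of strata, and
embed the strata as closed subschemes of affine spaces. In each product of
three strata, the graph of addition is then defined by $O(1)$ equations of
degree $O(1)$. Choose integers $1=a_0,a_1,\dots,a_k=\ell$ with
$k\le2\log_2\ell$, each after the first being a sum of two earlier ones. The map
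$x\mapsto(a_ix)_i$ identifies $Y$ with the scheme of tuples $(x_0,\dots,x_k)$ of
points of $\cJ$ that satisfy the corresponding $k$ addition relations and have
$x_0\neq0$ and $x_k=0$. Specifying the stratum of each $x_i$ stratifies $Y$ into
$e^{O(k)}$ pieces, each defined by $O(k)$ equations of degree $O(1)$ in $O(k)$
variables. Excision and Katz's theorem give
$\sigma\le\exp(O(k\log2k))=q^{o(1)}$.

Thus $\#Y(\F_q)\ll q^d$. Every point of $H(\F_q)$ with $\ell\mid h$ has at least
$\ell-1$ preimages in $Y(\F_q)$, and the required bound follows.
\end{proof}

\section{The places at infinity}\label{sec:infinity}\noindent
In this section we pass from curves to totally real fields, and show that the
classes at infinity behave like independent random elements in every quotient of
$J(\F_q)$.

A totally real field is given by a curve $C$ and a function $t\in\F_q(C)$ whose
polar divisor is a sum of $n$ distinct rational points $P_1,\dots,P_n$. We have
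\begin{equation}\label{eq:class}
\Cl_F\cong J(\F_q)/\langle x_1,\dots,x_u\rangle,\qquad x_i=[P_i-P_n].
\end{equation}
For $P=(P_1,\dots,P_n)\in C(\F_q)^n$, let $N(P)$ be the number of functions with
polar divisor $\sum P_i$ if the $P_i$ are distinct, and put $N(P)=0$ otherwise.
The group $\Aut(F/\F_q(t))$ is the stabiliser of $t$ in $\Aut C$. Hence the
distribution of $\Cl_F$ is obtained from \eqref{eq:class} by drawing $(C,P)$
according to the probability measure $\rho$ that is proportional to
$N(P)/\#\Aut C$. Here $C$ runs through representatives of the isomorphism
classes.

Let $\rho_0$ be the measure obtained by drawing $C$ according to $\nu$, and then
$P$ uniformly from $C(\F_q)^n$. Write $K$ for a canonical divisor, and call $P$
\emph{special} if $h^0(K-\sum P_i)>0$.

\begin{proposition}\label{prop:measures}
Suppose that $n>g$. Then:
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
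\item if $P$ is not special, then $\rho(C,P)\le(1+O(q^{-1/2}))\rho_0(C,P)$;
\item the pairs with $P$ special have $\rho$-measure $O(q^{g-n})$.
\end{enumerate}
In particular, $\rho$ and $\rho_0$ are at distance $O(q^{-1/2})$.
\end{proposition}
\begin{proof}
Fix $C$, let $g\le m\le n$, and let $Q_1,\dots,Q_m$ be independent uniformly
random rational points. We claim that for $j\geq1$ we have
\begin{equation}\label{eq:special}
\bP\big(h^0(K-Q_1-\dots-Q_m)\geq j\big)\ll q^{-(m-g+j)}.
\end{equation}
Subtract the points one at a time. The dimension starts at $g$. As long as it is
positive, it drops by one unless the next point is a base point of the current
line bundle, and there are at most $2g-2$ of those. For the final dimension to be
at least $j$, it must fail to drop at least $m-g+j$ times. This proves the claim.

If $h^0(K-\sum P_i)=j$, then Riemann--Roch gives $N(P)\le q^{n-g+1+j}$. So by
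\eqref{eq:special} the special tuples contribute $O(q)$ to the mean of $N(P)$
over $C(\F_q)^n$. Next, \eqref{eq:special} with $m=n-1$ shows that, with
probability $1-O(1/q)$, the $P_i$ are distinct and every sum of $n-1$ of them is
a non-special divisor. In that case $N(P)\geq q^{n-g+1}-nq^{n-g}$. The mean of
$N(P)$ is therefore $q^{n-g+1}(1+O(1/q))$, and
$$
\sum_{P\in C(\F_q)^n}N(P)=q^{2n-g+1}(1+O(q^{-1/2})),
$$
uniformly in $C$. Parts (a) and (b) follow. Together they show that the positive
part of $\rho-\rho_0$ has total mass $O(q^{-1/2})$.
\end{proof}\noindent
Call a random element $x$ of a finite abelian group \emph{$\eta$-uniform} if
$|\bE(\chi(x))|\le\eta$ for every non-trivial character $\chi$. This property
passes to quotients. By Fourier inversion it implies that $x$ lies in any given
coset of a subgroup of index $m$ with a probability that differs from $1/m$ by
at most $\eta$.

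\begin{lemma}\label{lem:weil}
Let $D$ be a divisor of degree $1$ on $C$, and let $Q\in C(\F_q)$ be uniformly
random. Then $[Q-D]$ is $O(q^{-1/2})$-uniform in $J(\F_q)$.
\end{lemma}
\begin{proof}
Extend a non-trivial character $\chi$ of $J(\F_q)$ to all divisor classes by
$\chi(D)=1$. By Weil's theorem \cite[Ch.~9]{Ro}, its $L$-function is a polynomial
of degree $2g-2$ whose inverse roots have absolute value $q^{1/2}$. The linear
coefficient is $\sum_Q\chi([Q-D])$, which is thus at most $(2g-2)q^{1/2}$ in
absolute value.
\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that $n>g$, or that $n=g=2$ and $2\notin S$. Then the distribution of
$(\Cl_F)_S$ is at distance $O(q^{-1/2})$ from that of a random group
$$
G=J(\F_q)_S/\langle x_1,\dots,x_u\rangle,
$$
where $C$ is drawn according to $\nu$, and where, conditionally on $C$ and on an
auxiliary random point of $C(\F_q)$, the $x_i$ are independent and
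$\eta$-uniform in $J(\F_q)_S$, with $\eta=O(q^{-1/2})$. Here $S$ may contain $p$.
\end{proposition}
\begin{proof}
If $n>g$, replace $\rho$ by $\rho_0$, condition on $C$ and $P_n$, and apply Lemma
\ref{lem:weil}. Let $n=g=2$, and let $\iota$ be the hyperelliptic involution.
Then $N(P)=q^2-q$ if $P_2=\iota P_1\neq P_1$, and $N(P)=0$ otherwise. As $\iota$
has at most $6$ fixed points, up to distance $O(q^{-1/2})$ we may draw $C$
according to $\nu$ and $P_1$ uniformly. For a fixed divisor $D$ of degree $1$ we
have $x_1=2[P_1-D]+[2D-K]$. Doubling is an automorphism of $J(\F_q)_S$, so Lemma
\ref{lem:weil} applies again.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $x_1,\dots,x_u$ be independent $\eta$-uniform elements of a finite abelian
group $A$ with $\rk_\ell A\le u$. Then the probability that $\ell$ divides the
order of $A/\langle x_1,\dots,x_u\rangle$ is at most $u(1/\ell+\eta)$.
\end{lemma}
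\begin{proof}
If the $x_i$ do not span $A/\ell A$, then for some $i\le\rk_\ell A$ the image of
$x_i$ lies in the span of the earlier ones. That span is a proper subspace, so
for each $i$ this has probability at most $1/\ell+\eta$.
\end{proof}

\section{Isogenies of abelian surfaces}\label{sec:surfaces}\noindent
Lemma \ref{lem:generate} says nothing about primes with $\rk_\ell J(\F_q)>u$. In
this section we show that, in the cases of Theorem \ref{thm:main}, large primes
of this kind can be ignored.

We always have $\rk_\ell J(\F_q)\le2g$. If $\ell\nmid q(q-1)$, then $\F_q$
contains no non-trivial $\ell$-th root of unity, so $J(\F_q)[\ell]$ is isotropic
for the Weil pairing, and
\begin{equation}\label{eq:rank}
\rk_\ell J(\F_q)\le g.
\end{equation}
This settles cases (i) and (ii). For case (iii) we prove the following.

\begin{theorem}\label{thm:cyclic}
Let $g=2$ and $M\geq2$. The $\nu$-probability that $\rk_\ell J(\F_q)\geq2$ for
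some $\ell>M$ with $\ell\nmid q(q-1)$ is $O(1/M)+o(1)$ as $q\to\infty$.
\end{theorem}\noindent
The proof adapts an observation about the isogeny volcanoes of Kohel \cite{Ko}:
most vertices of a volcano of positive depth lie on its floor. By a
\emph{surface} we mean a principally polarised abelian surface over $\F_q$. The
\emph{mass} of a collection of objects is the sum of $1/\#\Aut$ over their
isomorphism classes.

\begin{proposition}\label{prop:volcano}
Let $\ell\nmid q(q-1)$. Let $b_\ell$ be the mass of the surfaces $A$ with
$\rk_\ell A(\F_q)\geq2$ whose Frobenius has no repeated eigenvalue, and let
$d_\ell$ be the mass of the surfaces $B$ with $\ell\mid\#B(\F_q)$. Then
$(\ell-1)b_\ell\le d_\ell$.
\end{proposition}
\begin{proof}
Let $A$ be counted by $b_\ell$, and let $T$ be its $\ell$-adic Tate module. The
subgroup $A(\F_q)[\ell]$ of $A[\ell]$ is maximal isotropic, so $\varphi$ acts as
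$1$ on it and as $q$ on the quotient. By Hensel's lemma there is a
$\varphi$-stable decomposition $T=T_1\oplus T_q$ into summands of rank $2$ on
which the eigenvalues of $\varphi$ reduce to $1$ and to $q$, respectively.
Moreover, $\varphi$ is the identity on $T_1/\ell T_1$. The determinants of
$\varphi$ on the two summands reduce to $1$ and $q^2$, whereas $\varphi$
multiplies the Weil pairing by $q$. So both summands are isotropic, and they are
dual to each other.

By hypothesis, $\varphi$ is not a scalar on $T_1$. Write
$\varphi|_{T_1}=a+\ell^k\psi$ with $a\in\Z_\ell$, with $k\geq1$, and with $\psi$
not a scalar modulo $\ell$. The $\ell+1$ sublattices of index $\ell$ in $T_1$ are
all $\varphi$-stable, but at most two of them are $\psi$-stable. Call the others
\emph{descending}. The pairs $(A,\Lambda)$ with $\Lambda$ descending have mass
at least $(\ell-1)b_\ell$.

Given such a pair, let $\Lambda^\vee\subset\Q_\ell T_q$ be the dual lattice. Then
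$T'=\Lambda\oplus\Lambda^\vee$ is self-dual and $\varphi$-stable, and
$\ell T\subset T'\subset\ell^{-1}T$. Hence $\ell^{-1}T'/T$ is a maximal isotropic
subgroup of $A[\ell^2]$ that is defined over $\F_q$. The quotient $B$ of $A$ by
this subgroup carries a principal polarisation that pulls back to $\ell^2$ times
that of $A$. Since $B$ is isogenous to $A$, it is counted by $d_\ell$. Dividing
the quotient map by $\ell$ gives an invertible element of
$\Hom(A,B)\otimes\Z[1/\ell]$ that respects the polarisations and identifies the
Tate module of $B$ with $T'$.

It now suffices to show that the isomorphisms between any two pairs
$(A,\Lambda)$ correspond bijectively to the isomorphisms between the associated
surfaces $B$. An isomorphism between the latter gives a quasi-isogeny between
the former that respects the polarisations and is invertible over $\Z[1/\ell]$.
It is an isomorphism of pairs provided that it matches the lattices $T$. So we
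need only show that $T$ can be recovered canonically from $T'$, its pairing, and
$\varphi$.

First, $\Lambda$ is the summand of $T'$ on which the eigenvalues of $\varphi$
reduce to $1$. Let $E$ be the two-dimensional $\Q_\ell$-algebra generated by
$\varphi$ acting on $\Q_\ell\Lambda$. An order in $E$ is determined by its image
in the line $E/\Q_\ell$, and the orders are totally ordered by inclusion. The
multiplier ring of $\Lambda$ in $E$ contains $\ell\psi$, because
$\ell T_1\subset\Lambda$, and it does not contain $\psi$. It therefore equals
$\Z_\ell[\ell\psi]$, and $\Z_\ell[\psi]$ is the unique order that contains it
with index $\ell$. Since $\Lambda\subsetneq\Z_\ell[\psi]\Lambda\subset T_1$, we
recover $T_1$ as $\Z_\ell[\psi]\Lambda$. Finally, $T_q$ is the lattice in
$\Q_\ell\Lambda^\vee$ that is dual to $T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
By Corollary \ref{cor:separable} we may discard the curves whose Frobenius has a
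repeated eigenvalue. In genus $2$, the Torelli map is injective on isomorphism
classes over $\F_q$ and preserves automorphism groups \cite[Appendix]{La}. By
Proposition \ref{prop:volcano}, the remaining curves that we have to count
therefore have mass at most
$$
\sum_{\ell>M,\ \ell\neq p}\frac{d_\ell}{\ell-1}\;\le\;
2\sum_B\frac1{\#\Aut B}\sum_{\ell\mid\#B(\F_q),\ \ell>M,\ \ell\neq p}\frac1\ell,
$$
where $B$ runs over all surfaces. By Proposition \ref{prop:medium}, Jacobians
contribute $O(q^3(1/M+1/\log q))$. By a theorem of Weil
\cite[Theorem 1.3]{HNR}, every other surface is a product of two elliptic curves
or the Weil restriction of an elliptic curve over $\F_{q^2}$, with its natural
polarisation. These have mass $O(q^2)$, so they contribute $O(q^2\log q)$. The
total mass of the curves is asymptotic to $q^3$, and the theorem follows.
\end{proof}

\section{Class groups}\label{sec:groups}\noindent
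We now combine the preceding sections to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (iii) we have $2\notin S$, since $q(q-1)$ is even. In all three cases we
may therefore replace $(\Cl_F)_S$ by the random group $G$ of Proposition
\ref{prop:reduction}. Fix an integer $M\geq2$, and put
$m=\prod_{\ell\in S,\,\ell\le M}\ell^M$. For given $M$ there are only finitely
many possibilities for $m$.

By \eqref{eq:coker} and Proposition \ref{prop:cheb}, the distribution of
$J(\F_q)/mJ(\F_q)$ is at distance $O_M(q^{-1/2})$ from that of the cokernel of
$\gamma-1$, for a uniformly random similitude $\gamma$ of $(\Z/m\Z)^{2g}$ with
multiplier $q$. This group has order at most $m^{2g}$, so the conditional
distribution of the images of $x_1,\dots,x_u$ in it is at distance $O_M(\eta)$
from the uniform one. Hence
\begin{equation}\label{eq:small}
\text{the distributions of $G/mG$ and $X_S/mX_S$ are at distance }O_M(q^{-1/2}).
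\end{equation}

It remains to show that $mX_S$ and $mG$ are usually zero. By \eqref{eq:tail},
the probability that $X_S/mX_S$ has an element of order $\ell^M$ for some $\ell$
is $O(2^{-M})$. If it has none, then $m$ annihilates $X_\ell$ for all
$\ell\in S$ with $\ell\le M$. Again by \eqref{eq:tail}, the probability that
$X_\ell\neq0$ for some $\ell>M$ is $O(1/M)$. Thus $\bP(mX_S\neq0)\ll1/M$. The
first of these arguments, together with \eqref{eq:small}, also shows that $m$
annihilates the $\ell$-parts of $G$ for all $\ell\le M$, except with probability
$O(2^{-M})+O_M(q^{-1/2})$.

Now consider the primes $\ell>M$. Let $\beta$ be the $\nu$-probability that
$\rk_\ell J(\F_q)>u$ for some $\ell\in S$ with $\ell>M$. In case (i) we have
$u\geq2g$, so $\beta=0$. In case (ii) we have $\beta=0$ by \eqref{eq:rank}. In
case (iii), Theorem \ref{thm:cyclic} gives $\beta=O(1/M)+o(1)$. Only prime
divisors of $h$ can divide $\#G$, and there are $O(\log q)$ of them. So Lemma
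\ref{lem:generate} and Proposition \ref{prop:medium} show that the probability
that $\#G$ has a prime divisor greater than $M$ is at most
$$
\beta+u\cdot\bE_\nu\Big(\sum_{\ell\mid h,\ \ell>M,\ \ell\neq p}
\Big(\frac1\ell+\eta\Big)\Big)
\ll\beta+\frac1M+\frac1{\log q}+\frac{\log q}{q^{1/2}}.
$$
Altogether, the upper limit as $q\to\infty$ of the distance between the
distributions of $G$ and $X_S$ is $O(1/M)$. Since $M$ was arbitrary, this
completes the proof.
\end{proof}

\section{Class numbers}\label{sec:numbers}\noindent
In this last section we deduce the remaining results of the introduction, and
pose a question.

\begin{proof}[Proof of Corollary \ref{cor:quadratic}]
Apply Theorem \ref{thm:main}(iii) with $S=\{\ell:\ell\nmid q(q-1)\}$, and
evaluate $\bP(X_S=0)$ by Proposition \ref{prop:law}. If $k$ is prime, then every
prime divisor of $2^k-1$ exceeds $k$, which gives the second assertion.
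\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Since $\rk_pJ(\F_q)\le u$, Proposition \ref{prop:reduction} and Lemma
\ref{lem:generate} show that $p$ divides $\#\Cl_F$ with probability
$O(1/p+q^{-1/2})$. The formula now follows from Theorem \ref{thm:main}(i) with
$S=\{\ell:\ell\neq p\}$ and from Proposition \ref{prop:law}. By \eqref{eq:tail}
and the inequality $u\geq2$, the product is at least
$$
1-\sum_\ell\frac{\ell^{-u}}{\ell-1}\geq1-2^{-u}-\frac12\int_2^\infty x^{-u}\,dx
\geq1-2^{1-u},
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $s_m=\#\Sur(\Cl_F,\Z/m\Z)$. This is the number of characters of $\Cl_F$ of
order $m$, so $\#\Cl_F=\sum_{m\geq1}s_m$. Fix $M$, and suppose that $p>M$. For
$m\le M$, the number $s_m$ is at most $m^{2g}$ and depends only on the
prime-to-$p$ part of $\Cl_F$. Theorem \ref{thm:main}(i) and Lemma
\ref{lem:moments}(a) therefore give $\bE(s_m)=m^{-u}+o(1)$.

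To bound the remaining terms we use Proposition \ref{prop:measures}. We have
$\sum_{m>M}s_m\le h\ll q^g$, so the pairs $(C,P)$ with $P$ special contribute
$O(q^{2g-n})$ to the expected value of this sum. On the other pairs we may bound
$\rho$ by $2\rho_0$. Under $\rho_0$, conditionally on $C$ and $P_n$, Lemma
\ref{lem:weil} shows that a character of $J(\F_q)$ of order $m$ is trivial on
$x_1,\dots,x_u$ with probability at most $(1/m+\eta)^u\ll m^{-u}+q^{-u/2}$.
There are at most $m^{2g}$ characters of order $m$, and $h$ characters in all.
Since $u\geq2g+2$, we obtain
$$
\bE\Big(\sum_{m>M}s_m\Big)\ll q^{2g-n}+\sum_{m>M}m^{2g-u}+q^{g-u/2}
\ll\frac1M+\frac1q.
$$
Letting first $p$ and then $M$ tend to infinity gives
$\bE(\#\Cl_F)\to\sum_{m\geq1}m^{-u}=\zeta(n-1)$.
\end{proof}\noindent
The bound on ranks in Section \ref{sec:surfaces} cannot be dispensed with: by
\eqref{eq:class}, every prime with $\rk_\ell J(\F_q)>u$ does divide $\#\Cl_F$.
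Extending Corollary \ref{cor:quadratic} to every genus, which would yield the
Cohen--Lenstra constant itself in the limit, therefore requires an affirmative
answer to the following question. Our proof of Theorem \ref{thm:cyclic} does not
apply, because for $g\geq3$ hyperelliptic Jacobians form a negligible proportion
of all principally polarised abelian varieties.

\begin{question}\label{qn:rank}
Let $g\geq3$. Let $\beta(q,M)$ be the proportion of hyperelliptic curves of genus
$g$ over $\F_q$ such that $J(\F_q)$ contains $(\Z/\ell\Z)^2$ for some $\ell>M$
with $\ell\nmid q(q-1)$. Is
$\lim_{M\to\infty}\limsup_{q\to\infty}\beta(q,M)$ equal to $0$?
\end{question}

\end{document}
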